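# A short proof of algebraic cocompleteness and completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adámek proved, assuming GCH, that for every uncountable regular cardinal $\lambda$, each endofunctor of the category of sets of cardinality at most $\lambda$ has a terminal coalgebra. More generally, he proved this for the objects of power at most $\lambda$ in any cocomplete, cowellpowered category of width less than $\lambda$. We give a short, self-contained proof of the general theorem. One pigeonhole argument lets us write down a weakly terminal coalgebra as a coproduct, and one coequalizer makes it terminal. The same pigeonhole argument yields initial algebras for every infinite $\lambda$, without the presentability hypotheses used before.

## 1. Introduction

A category is *algebraically complete* if every endofunctor has an initial algebra [6]. It is *algebraically cocomplete* if every endofunctor has a terminal coalgebra [2]. We work in ZFC. Categories are locally small, $\lambda$ is an infinite cardinal, and $\alpha\cdot X$ is the coproduct of $\alpha$ copies of $X$.

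### Known results

We recall the definitions of Adámek [2]. An object is *connected* if, whenever it is isomorphic to a coproduct, it is isomorphic to one of the summands. Let $\mathcal K$ be a category with coproducts in which every object is a coproduct of connected objects. The *power* of an object is the least number of summands in such a decomposition. The full subcategory of objects of power at most $\lambda$ is denoted $\mathcal K_{\le\lambda}$. The *width* $w(\mathcal K)$, if it exists, is the least cardinal $\beta$ such that

- there are at most $\beta$ connected objects up to isomorphism, and
- for all $\alpha\ge\beta$, there are at most $\alpha$ morphisms from a connected object to an object of power $\alpha$.

**Theorem A** (Adámek [2, §2]). *Assume GCH, and let $\mathcal K$ be a cocomplete, cowellpowered category that has a width. Then $\mathcal K_{\le\lambda}$ is algebraically cocomplete for every uncountable regular $\lambda>w(\mathcal K)$.*

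The companion theorem [2, §3] states that $\mathcal K_{\le\lambda}$ is algebraically complete for $\lambda\ge\max(\alpha,w(\mathcal K))$, provided that $\mathcal K$ is strictly locally $\alpha$-presentable, its coproduct injections are monic, and its connected objects are finitely presentable.

Algebraic completeness goes back to Trnková [12] for countable sets, and to Adámek and Koubek [3] for sets and vector spaces of bounded size. Adámek, Milius and Velebil [5], building on Aczel and Mendler [1], proved both properties for the category of classes, that is, for $\mathbf{Set}_{\le\lambda}$ with $\lambda$ inaccessible.

### Results

Call a category $\mathcal A$ **$\lambda$-narrow** if it has a set of at most $\lambda$ objects, called *atoms*, such that:

- **(N1)** $\mathcal A$ has coequalizers and coproducts of at most $\lambda$ objects;
- **(N2)** every object is a coproduct of at most $\lambda$ atoms;
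- **(N3)** there are at most $\lambda$ morphisms from any atom to any object.

**Theorem 1.** *Let $\mathcal A$ be $\lambda$-narrow.*

*(a) If $\lambda$ is uncountable and regular and $\lambda^{<\lambda}=\lambda$, then $\mathcal A$ is algebraically cocomplete.*

*(b) With no assumption on the infinite cardinal $\lambda$, $\mathcal A$ is algebraically complete.*

**Proposition 2.** *If $\mathcal K$ is cocomplete and has width $w(\mathcal K)\le\lambda$, then $\mathcal K_{\le\lambda}$ is $\lambda$-narrow.*

Under GCH every regular $\lambda$ satisfies $\lambda^{<\lambda}=\lambda$ [7, Ch. 5]. So Theorem A and its companion both follow at full strength. For $\mathbf{Set}_{\le\lambda}$, conditions (N1)–(N3) are evident, and Sections 2 and 3 are the entire proof of cocompleteness.

### What is new

The main contribution is the proof. The proofs in [2] and [5] first show that each element of $FX$ comes from a small *subobject* of $X$. This uses Tarski's theorem on almost disjoint families [11] and Trnková's results on preservation of intersections. In [2] it also needs a criterion for absolute pullbacks and a normal form for $X$. After that, [2] constructs small subcoalgebras, expresses every coalgebra as a colimit of them, and forms a wide pushout of quotients. The proof in [5], which treats only sets, instead presents $F$ as a quotient of a polynomial functor and uses the terminal coalgebra of trees.

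We need none of these steps. We use an *equation* in place of a factorization through a subobject: two morphisms that agree on enough summands of $X$ act equally on a given element of $FX$. This has a direct proof of a few lines (Lemma 3), and it is exactly what makes an explicit weakly terminal coalgebra well defined. Only basic facts about colimits and cardinal arithmetic are assumed.

The statements also become stronger. Theorem A holds without assuming cowellpoweredness, and also for $\lambda=w(\mathcal K)$. In its companion, cocompleteness replaces all three additional hypotheses. The weakening of GCH to $\lambda^{<\lambda}=\lambda$ is already implicit in [2].

The idea of applying the pigeonhole principle to the images of one element of $FX$ is due to Koubek [8], and is also used in [2, 5]. Using the branches of a tree as an almost disjoint family is classical. Naming a state by the part of the coalgebra that it generates is in the spirit of [4]. Lemma 4 is Freyd's.

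## 2. Two lemmas

In Sections 2–4, $\mathcal A$ is $\lambda$-narrow and $F$ is an endofunctor of $\mathcal A$. We may assume that the initial object is an atom. For a morphism $f$ out of a coproduct, $f_i$ denotes its restriction to the $i$-th summand.

Let $\kappa$ be the least cardinal with $\lambda^\kappa>\lambda$. Then $\aleph_0\le\kappa\le\lambda$, and in the situation of Theorem 1(a) we have $\kappa=\lambda$.

**Lemma 3.** *Let $X=\coprod_{i<\kappa}X_i$ in $\mathcal A$, and let $b\colon C\to FX$ with $C$ an atom. There is an ordinal $\gamma(b)<\kappa$ such that, for all $Y$ and all $f,g\colon X\to Y$,*
$$f_i=g_i\ \text{ for all } i<\gamma(b)\quad\Longrightarrow\quad Ff\circ b=Fg\circ b .$$

*Proof.* There are at most $\lambda$ pairs $(i,p)$ consisting of an ordinal $i<\kappa$ and a function $p\colon i\to\lambda$. So we can form $Z=\coprod_{(i,p)}X_i$. For each function $t\colon\kappa\to\lambda$, let $e_t\colon X\to Z$ map each $X_i$ identically to the summand $(i,t|_i)$.

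There are more than $\lambda$ functions $t$, but at most $\lambda$ morphisms $C\to FZ$. Hence $Fe_s\circ b=Fe_t\circ b$ for some $s\ne t$. Choose $\gamma(b)<\kappa$ with $s|_{\gamma(b)}\neq t|_{\gamma(b)}$.

Let $f,g$ satisfy the hypothesis. Define $h\colon Z\to Y$ on the summand $(i,p)$ to be $f_i$ if $p=s|_i$, and $g_i$ otherwise. Then $he_s=f$. Also $he_t=g$, because $t|_i=s|_i$ forces $i<\gamma(b)$, and then $f_i=g_i$. Therefore
$$Ff\circ b=Fh\circ Fe_s\circ b=Fh\circ Fe_t\circ b=Fg\circ b.\qquad\blacksquare$$

A *joint coequalizer* of a nonempty set $\Phi$ of morphisms $X\to Y$ is a universal morphism $q$ with $qf=qg$ for all $f,g\in\Phi$. It is an epimorphism.

Joint coequalizers exist in $\mathcal A$. Indeed, consider the pairs $(fc,gc)\colon C\rightrightarrows Y$, where $C$ is an atom, $c\colon C\to X$, and $f,g\in\Phi$. By (N3) there are at most $\lambda$ distinct such pairs, so they combine into a single pair $\coprod C\rightrightarrows Y$. By (N2), its coequalizer is the joint coequalizer of $\Phi$.

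An object is *weakly terminal* if every object has a morphism to it. The next lemma is the usual first step of the adjoint functor theorem [9, V.6].

**Lemma 4** (Freyd). *A category with joint coequalizers and a weakly terminal object $W$ has a terminal object.*

*Proof.* Let $q\colon W\to T$ be the joint coequalizer of all endomorphisms of $W$. Then $T$ is weakly terminal. Given $f,g\colon X\to T$, take their coequalizer $p\colon T\to Q$ and any $r\colon Q\to W$. Since $rpq$ is an endomorphism of $W$, we have $qrpq=q$, and so $qrp=\mathrm{id}$. Thus $pf=pg$ gives $f=g$. $\blacksquare$

## 3. Terminal coalgebras: proof of Theorem 1(a)

The forgetful functor from $F$-coalgebras to $\mathcal A$ creates colimits. So coalgebras have joint coequalizers and coproducts of at most $\lambda$ objects. By Lemma 4, it suffices to find a weakly terminal coalgebra.

**One carrier suffices.** Let $\mathcal D$ be the set of atoms that occur as a summand of the carrier of some coalgebra. Choose one such coalgebra for each member of $\mathcal D$, and take the coproduct of $\lambda$ copies of each chosen coalgebra. Its carrier
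$$U=\coprod_{i<\lambda}C_i$$
consists of exactly $\lambda$ copies of each member of $\mathcal D$. For any coalgebra $X$, the carrier of the coalgebra $X+U$ is therefore isomorphic to $U$. So it suffices to find a coalgebra that receives a homomorphism from every coalgebra of the form $\xi\colon U\to FU$.

**Codes.** For each morphism $b$ from an atom to $FU$, fix $\gamma(b)<\lambda$ as in Lemma 3. Given $\xi\colon U\to FU$, with components $\xi_j\colon C_j\to FU$, call an ordinal $\delta<\lambda$ *$\xi$-closed* if $\gamma(\xi_j)\le\delta$ for all $j<\delta$.

Every $i<\lambda$ lies below a $\xi$-closed ordinal. To get one, put $\delta_0=i+1$ and $\delta_{n+1}=\max(\delta_n,\ \sup_{j<\delta_n}\gamma(\xi_j))$, and take $\sup_n\delta_n$. This is less than $\lambda$ because $\lambda$ is regular and uncountable.

Define the *code*
$$[\xi,i]=\bigl(i,\ (\xi_j)_{j<\delta}\bigr),\qquad\text{where $\delta$ is the least $\xi$-closed ordinal greater than $i$.}$$
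There are at most $\lambda$ morphisms from atoms to $FU$. So, as $\xi$ and $i$ vary, there are at most $\lambda\cdot\lambda^{<\lambda}=\lambda$ codes.

**The weakly terminal coalgebra.** Let $W$ be the coproduct with one summand $C_i$ for each code $[\xi,i]$. Let $h_\xi\colon U\to W$ map each $C_i$ identically to the summand $[\xi,i]$. Define $\zeta\colon W\to FW$ by
$$\zeta_{[\xi,i]}=Fh_\xi\circ\xi_i. \tag{1}$$

To see that this is well defined, suppose $[\xi,i]=[\eta,i]$, and let $\delta$ be the length of the sequence in this code. Then $\xi_j=\eta_j$ for all $j<\delta$. So $\xi$ and $\eta$ have the same closed ordinals $\le\delta$, and $\delta$ is one of them. It follows that $[\xi,j]=[\eta,j]$ for all $j<\delta$. In other words, $h_\xi$ and $h_\eta$ agree on $C_j$ for all $j<\delta$. Since $\gamma(\xi_i)\le\delta$ and $\xi_i=\eta_i$, Lemma 3 gives
$$Fh_\xi\circ\xi_i=Fh_\eta\circ\eta_i,$$
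as required.

Equation (1) says that $\zeta\circ h_\xi=Fh_\xi\circ\xi$. So $h_\xi$ is a homomorphism $(U,\xi)\to(W,\zeta)$ for every $\xi$. $\blacksquare$

## 4. Initial algebras: proof of Theorem 1(b)

**Joint equalizers exist in $\mathcal A$.** Let $\Phi$ be a nonempty set of morphisms $X\to Y$. Let $\mathcal E$ be the full subcategory of $\mathcal A/X$ on those $e\colon E\to X$ with $fe=ge$ for all $f,g\in\Phi$. It has joint coequalizers, formed as in $\mathcal A$, because $eq\in\mathcal E$ with $q$ epic implies $e\in\mathcal E$. At most $\lambda$ objects of $\mathcal E$ have an atom as domain, and by (N2) their coproduct is weakly terminal in $\mathcal E$. By Lemma 4, $\mathcal E$ has a terminal object. This is a joint equalizer of $\Phi$.

The forgetful functor from $F$-algebras to $\mathcal A$ creates limits. By the dual of Lemma 4, it now suffices to find a weakly initial algebra.

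**The algebra.** For ordinals $\alpha<\lambda^+$, define recursively
$$W_\alpha=\coprod_{\beta<\alpha}FW_\beta .$$
(This is a variant of inflationary iteration [10] that uses only coproducts.) The set of atoms having a morphism to $W_\alpha$ increases with $\alpha$. There are at most $\lambda$ atoms, so this set is constant from some $\sigma<\lambda^+$ on.

Put $W=W_{\sigma+\kappa}$. For $\alpha<\sigma+\kappa$, let $u_\alpha\colon W_\alpha\to W$ be the coproduct injection. Define $\zeta\colon W\to FW$ by
$$\zeta_\alpha=Fu_\alpha\colon FW_\alpha\to FW.$$
By (N2) and the choice of $\sigma$, there is a morphism $W\to W_\sigma$. Hence for $\sigma\le\alpha<\sigma+\kappa$ the identity of $W_\alpha$ extends over the remaining summands of $W$, giving $r_\alpha\colon W\to W_\alpha$ with $r_\alpha u_\alpha=\mathrm{id}$.

Let $b\colon C\to FW$ with $C$ an atom. The morphisms $\mathrm{id}_W$ and $u_\alpha r_\alpha$ agree on $W_\alpha$. Apply Lemma 3 to the decomposition of $W$ with $X_0=W_{\sigma+1}$ and $X_i=FW_{\sigma+i}$ for $0<i<\kappa$. For $\alpha=\sigma+\gamma(b)+1$ it gives
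$$b=Fu_\alpha\circ Fr_\alpha\circ b .$$
Thus every such $b$ factors through $\zeta$. Since $FW$ is a coproduct of atoms, there is $\varphi\colon FW\to W$ with $\zeta\varphi=\mathrm{id}$.

**It is weakly initial.** Given an algebra $a\colon FA\to A$, define $h\colon W\to A$ by recursion on its components:
$$h_\alpha=a\circ F(hu_\alpha).$$
This makes sense because $hu_\alpha$ involves only the components $h_\beta$ with $\beta<\alpha$. Then $h=a\circ Fh\circ\zeta$, and so $h\circ\varphi=a\circ Fh$. Thus $h$ is a homomorphism $(W,\varphi)\to(A,a)$. $\blacksquare$

## 5. Categories with a width: proof of Proposition 2

Take representatives of the connected objects as atoms. Clearly $\mathcal K_{\le\lambda}$ satisfies (N2) and is closed under coproducts of at most $\lambda$ objects. Two points remain:

1. $\mathcal K_{\le\lambda}$ is closed under epimorphic quotients in $\mathcal K$, and hence under coequalizers.
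2. (N3) holds for all objects of $\mathcal K_{\le\lambda}$, including those of power less than $w(\mathcal K)$.

Both are evident for sets, many-sorted sets, vector spaces, $G$-sets and nominal sets. Both are also used tacitly in the proof of Theorem A in [2]. For completeness, we derive them from the definition of width.

Let $T=\coprod_{j\in J}C_j$ be a coproduct of atoms in $\mathcal K$. Call a summand *thick* if some two parallel morphisms out of $T$ differ on it.

**Claim.** *Let $\nu$ be an infinite regular cardinal, and let $S\to T$ be an epimorphism, where $S$ has power $\mu<\nu$. Then $T$ has fewer than $\nu$ thick summands.*

*Proof.* There are arbitrarily large cardinals $\alpha$ with $\alpha^\mu\le\alpha<\alpha^\nu$: any strong limit cardinal of cofinality $\nu$ will do [7, Ch. 5]. Take such an $\alpha\ge|J|$, so large that every atom has at most $\alpha$ morphisms to every object of power at most $\alpha$. This is possible by the definition of width, since the objects of power less than $w(\mathcal K)$ form a set up to isomorphism. As $S\to T$ is epic,
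$$|\mathcal K(T,\alpha\cdot T)|\le|\mathcal K(S,\alpha\cdot T)|\le\alpha^\mu\le\alpha .$$

On the other hand, the $\alpha$ injections $T\to\alpha\cdot T$ differ pairwise on each thick summand. Indeed, if $f,g\colon T\to Y$ differ on that summand, we can map one copy of $T$ by $f$ and all the others by $g$. If there were at least $\nu$ thick summands, choosing an injection independently on each summand would give at least $\alpha^\nu>\alpha$ morphisms $T\to\alpha\cdot T$. $\square$

*Proof of 1.* Let $T$ be a quotient of an object of $\mathcal K_{\le\lambda}$, decomposed into atoms. By the Claim with $\nu=\lambda^+$, it has at most $\lambda$ thick summands. Keep these, together with one copy of each atom occurring among the other summands. This gives a subcoproduct $T'$ of at most $\lambda$ atoms. Every morphism out of $T'$ extends to $T$, because every atom occurring in $T$ occurs in $T'$. The extension is unique, because the omitted summands are not thick. Hence $T\cong T'$.

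*Proof of 2.* Let $C$ be an atom and $X\in\mathcal K_{\le\lambda}$. We may assume that there are at least two morphisms $C\to X$. Put $T=X+\lambda\cdot C$, with $X$ decomposed into atoms. The identity of $X$ extends to $T\to X$ in ways that differ on every new copy of $C$. So $X$ is a retract of $T$, and $T$ has at least $\lambda$ thick summands. If $T$ had power $\mu<\lambda$, this would contradict the Claim with $S=T$ and $\nu=\max(\mu^+,\aleph_0)\le\lambda$. Thus $T$ has power exactly $\lambda\ge w(\mathcal K)$, and
$$|\mathcal K(C,X)|\le|\mathcal K(C,T)|\le\lambda.\qquad\blacksquare$$

**Remark.** The cardinal hypotheses in Theorem 1(a) cannot simply be omitted. Adámek [2, §2] shows that $\mathbf{Set}_{\le\aleph_0}$ is not algebraically cocomplete. He also shows that $\mathbf{Set}_{\le\aleph_1}$ is algebraically cocomplete exactly when the continuum hypothesis holds, that is, when $\aleph_1^{<\aleph_1}=\aleph_1$. We do not claim that $\lambda^{<\lambda}=\lambda$ is necessary for larger $\lambda$.
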